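\documentclass[preprint,10pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\begin{frontmatter}

\title{Wild ramification of maximal orders over valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field, let $V$ be a Henselian valuation ring of $F$ of any rank and of residue characteristic $p>0$, and let $D$ be a defectless central division algebra over $F$. After a tame extension of $F$, we attach to $D$ a finite group scheme with a perfect alternating pairing. This yields ramification numbers for $D$ and an analogue of Hilbert's formula for the different. When $V$ is a complete discrete valuation ring of characteristic $p$, we prove that Kato's Swan conductor of $D$ is $p$ times the largest ramification number. For such $V$ we also prove that every Brauer class contains a hereditary weak crossed-product order if and only if the residue field is perfect.
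\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Our subject is the valuation ring of a wildly ramified division algebra. Two tools are available for tame division algebras over a Henselian field. The associated graded ring determines the algebra \cite{TW3}, and crossed-product orders supply explicit hereditary and maximal orders \cite{W,H,CW,K}. In the wild case the graded ring may be commutative and, as we shall see, there may be no hereditary crossed-product order in the whole Brauer class. We develop a ramification theory which places no condition on the residue field or on the subfields of the algebra.

Throughout, $V$ is a Henselian valuation ring with quotient field $F$ and valuation $v$. Its residue field $\overline V$ has characteristic $p>0$, and $\Gamma$ is the divisible hull of its value group $\Gamma_F$. Let $D$ be a central division algebra of finite dimension over $F$. Then $v$ extends uniquely to $D$. We write $\Lambda$ for the valuation ring of $D$, $J$ for the radical of $\Lambda$, and $\Gamma_D$ for the value group. We always assume that $D$ is \textit{defectless}, that is, $[D:F]=[\Lambda/J:\overline V][\Gamma_D:\Gamma_F]$. This is automatic when $V$ is a complete discrete valuation ring (DVR), and $\Lambda$ is then the unique maximal order of $D$ \cite[\S\S 12--13]{R}. A finite field extension is \textit{tame} if it is tamely ramified and defectless, and $D$ is \textit{tame} if such an extension splits it. The \textit{logarithmic different} of $D$ is
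$$\delta(D)=\min\{v(\Trd x)-v(x)\mid 0\neq x\in D\}.$$

Let $K/F$ be a finite Galois extension with group $G$, and let $S$ be the integral closure of $V$ in $K$. A normalized two-cocycle $f:G\times G\to S\setminus\{0\}$ defines a \textit{weak crossed-product order} $A_f=\sum_{\sigma\in G}Sx_\sigma$ in $\Sigma_f=(K/F,G,f)$. We say that the Brauer class of $\Sigma_f$ \textit{contains} $A_f$. These orders are due to Haile \cite{H}. Extending work of Wilson \cite{CW}, Kauta \cite{K} determined which of them are semihereditary when $K/F$ is tame, and he proposed the wild case for further study. Cocycles with unit values are treated in \cite{Hd,G}.

Wild division algebras have been studied by Saltman \cite{Sa} and, in prime degree, by Tignol \cite{T}. For a DVR, Kato \cite{Ka} measured the wildness of the Brauer class of $D$ by an integer $\sw(D)$, the \textit{Swan conductor}, which is defined by cup products in Galois cohomology. Yamazaki \cite{Y} related it to the internal structure of $D$ for a special type of residue field and of division algebra. We know of no earlier description of $\sw(D)$ in terms of $\Lambda$ which applies to all $D$.

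In Section~\ref{sec:prelim}, we compare two norms on $D\otimes_FD^{\mathrm{op}}=\End_F(D)$, the tensor product norm and the operator norm. Their relative position is recorded by a polynomial $W_D(q)$ with exponents in $\Gamma$. A tame extension reduces its study to the case when $\gr(D)$ is commutative.

In Section~\ref{sec:commutative}, we show that in this case the two norms produce a commutative group scheme of order $[D:F]$ with a perfect alternating pairing. It is a wild counterpart of the canonical pairing on $\Gamma_D/\Gamma_F$, by which Tignol and Wadsworth \cite{TW1} analyzed tame totally ramified division algebras. For every $D$ we deduce a factorization and a formula for the different:
$$W_D(q)=t^2\prod_{j=1}^s\bigl(1+q^{h_j}+\cdots+q^{(p-1)h_j}\bigr),\qquad \delta(D)=\frac{p-1}{2}\sum_{j=1}^sh_j.$$
We call $h_1\leq\cdots\leq h_s$ the \textit{ramification numbers} of $D$.

In Section~\ref{sec:swan}, we prove our main result: if $V$ is a complete DVR of characteristic $p$ with $\Gamma_F=\mathbb Z$, and $D$ is not tame, then
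$$\sw(D)=p\,h_s.$$
The residue field and the degree of $D$ are arbitrary. We have not proved this equality in mixed characteristic.

In Section~\ref{sec:crossed}, we ask which Brauer classes are reached by the orders $A_f$. Over a complete DVR with perfect residue field, Haile's construction gives a maximal one in every class. We prove the converse in characteristic $p$: whenever $\overline V$ is imperfect, there is a division algebra of degree $p^2$ whose class contains no hereditary $A_f$, for any $K$ and any $f$. The same holds in mixed characteristic if $v(p)$ is large.

\section{Generalities on norms}
\label{sec:prelim}

Let $k=\gr(F)$ and $L=\gr(D)$ be the associated graded rings, and let $\tilde x$ denote the leading term of $x$. A \textit{norm} on a finite-dimensional vector space $X$ over $D$ or $F$ is a function $\alpha:X\to\Gamma\cup\{\infty\}$ which has a \textit{splitting basis} $(e_i)$, meaning that $\alpha(e_i)\in\Gamma$ and
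$$\alpha\Bigl(\sum c_ie_i\Bigr)=\min_i\bigl(v(c_i)+\alpha(e_i)\bigr).$$
We use the following facts from \cite[\S2]{RTW} and \cite[\S1]{TW2}. A basis is splitting if and only if its leading terms form a basis of $\gr_\alpha X$. Any two norms have a common splitting basis. Tensor products, duals and spaces of linear maps inherit norms, which are split by the evident bases. On linear maps this is the operator norm $\min_x(\alpha'(\varphi x)-\alpha(x))$.

Suppose $X$ has two norms $\alpha$ and $\beta$. An element $x$ has \textit{bidegree at least} $(a,b)$ if $\alpha(x)\geq a$ and $\beta(x)\geq b$. Let $X_{a,b}$ be the group of these elements, modulo the sum of the two subgroups on which one of the inequalities is strict. Put $\gr^2X=\bigoplus X_{a,b}$, and call $b-a$ the \textit{weight} of $X_{a,b}$. Let $\Fil^w\subseteq\gr_\alpha X$ be spanned by the leading terms of the elements with $\beta(x)\geq\alpha(x)+w$.

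A common splitting basis gives a bihomogeneous basis of $\gr^2X$. It shows that the part of weight $w$ is $\Fil^w/\Fil^{>w}$, and that $\gr^2X$ arises in the same way from $\gr_\beta X$. Consequently, representatives of any bihomogeneous basis of $\gr^2X$ form a common splitting basis of $X$, with the same bidegrees.

Let $E=D\otimes_FD^{\mathrm{op}}$, identified with $\End_F(D)$ by $(a\otimes b)(x)=axb$. It is a $D$-bimodule under $c(a\otimes b)d=ca\otimes bd$. From now on $\alpha$ is the tensor product norm on $E$ and $\beta$ is the operator norm. Both are submultiplicative, and $\alpha\leq\beta$. Fix a splitting basis $d_1=1,d_2,\ldots,d_N$ of $D$ over $F$, with coordinate functions $d_i^*\in E$. Over $D$, the $1\otimes d_i$ split $\alpha$ on the left, the $d_i\otimes1$ split $\alpha$ on the right, and the $d_i^*$ split $\beta$ on both sides. We define
$$W_D(q)=\sum_{i=1}^Nq^{\beta(e_i)-\alpha(e_i)}\in\mathbb Z[\Gamma],$$
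where $(e_i)$ is a common splitting basis of $E$ as a left $D$-space. The coefficient of $q^w$ is the rank over $L$ of the weight $w$ part of $\gr^2E$, so $W_D$ is independent of the basis.

\begin{lemma}\label{lem:trace}
Write $\delta=\delta(D)$. Then:
\begin{enumerate}
\item The anti-automorphism $\iota:a\otimes b\mapsto b\otimes a$ of $E$ preserves $\alpha$ and $\beta$.
\item The largest exponent in $W_D$ is $2\delta$.
\item If $V$ is a DVR with uniformizer $\pi$, then the inverse different $\{x\mid\Trd(x\Lambda)\subseteq V\}$ equals $\{x\mid v(x)>-v(\pi)-\delta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $v$ is multiplicative, the functional $y\mapsto\Trd(xy)$ has operator norm $v(x)+\delta$. Hence
$$\beta(\varphi)+\delta=\min_{x,y}\bigl(v(\Trd(\varphi(x)y))-v(x)-v(y)\bigr).$$
As $\iota\varphi$ is the adjoint of $\varphi$ for the trace form, $\beta(\iota\varphi)=\beta(\varphi)$. The assertion for $\alpha$ is clear.

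(2) Let $(d_i^\vee)$ be the basis dual to $(d_i)$ for the trace form. Then $d_i^*=\Trd\circ(d_i^\vee\otimes1)$, and comparing operator norms gives $v(d_i^\vee)=-v(d_i)-\delta$. We have $\Trd=\sum d_i\otimes d_i^\vee$, as one checks with matrix units over a splitting field. Thus $\alpha(\Trd)=-\delta$, while $\beta(\Trd)=\delta$. It also follows that $\alpha(d_i^*)\geq\beta(d_i^*)-2\delta$. Since the $d_i^*$ split $\beta$, the maximum of $\beta-\alpha$ is $2\delta$.

(3) Every element of value greater than $-v(\pi)-\delta$ has reduced trace in $V$. Some element of value exactly $-v(\pi)-\delta$ has reduced trace $\pi^{-1}$.
\end{proof}

\begin{lemma}\label{lem:tame}
Let $F'/F$ be a finite tame extension, and write $D\otimes_FF'=M_t(D')$ with $D'$ a division algebra. Then $D'$ is defectless and $W_D=t^2W_{D'}$. One can choose $F'$ so that $\gr(D')$ is commutative.
\end{lemma}

\begin{proof}
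Since $\gr(F')$ is separable over $k$, the ring $L\otimes_k\gr(F')$ is graded semisimple. Thus the tensor product norm on $D\otimes_FF'$ is a gauge. By \cite[Theorem 3.1]{TW2}, $D'$ is defectless and this gauge is the operator norm of a normed $D'$-space. As a normed algebra, $D\otimes_FF'$ is therefore $\End_{F'}(U)\otimes_{F'}D'$ for a normed $F'$-space $U$ of dimension $t$.

For any normed central simple algebra $A$, form the polynomial of weights of $A\otimes A^{\mathrm{op}}$ over the center. It is unchanged by extension of scalars and multiplicative under tensor products. It equals $[D:F]W_D$ for $D$, and $t^4$ for $\End_{F'}(U)$. Hence $W_D=t^2W_{D'}$.

Let $D''$ be the division algebra obtained over the maximal tame extension $F''$. The residue field of $F''$ is separably closed, so the residue ring of $D''$ is a purely inseparable field extension of it. Conjugation acts trivially on this field. Commutators of homogeneous elements of $\gr(D'')$ therefore define a bimultiplicative pairing on the $p$-group $\Gamma_{D''}/\Gamma_{F''}$. Its values lie in a field of characteristic $p$, so it is trivial, and $\gr(D'')$ is commutative. For $F'$ large enough, $D'\subseteq D''$.
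\end{proof}

\section{The canonical pairing and the ramification numbers}
\label{sec:commutative}

Until Theorem~\ref{thm:numbers} we assume that $L$ is commutative. Let $\LL$ be its quotient field. Put $R=\gr_\alpha E=L\otimes_kL$, let $I$ be the kernel of the multiplication map $R\to L$, and put $\HH=\gr^2E$.

\begin{theorem}\label{thm:pairing}
The ring $\HH$ is a commutative and cocommutative Hopf algebra, free of rank $[D:F]$ over $L$. It is graded by weight, and its part of weight zero is $L$. The formula
$$\langle c\otimes d,\,a\otimes b\rangle=cadb$$
induces a weight-preserving isomorphism of $\HH$ onto its dual Hopf algebra. The corresponding perfect pairing $e:\mathbf G\times\mathbf G\to\mathbb G_m$ on $\mathbf G=\operatorname{Spec}\HH$ is alternating.
\end{theorem}

\begin{proof}
The $\Fil^w$ form a multiplicative filtration of the commutative ring $R=\Fil^0$, so $\HH$ is commutative. Since $L$ is commutative, $\beta(a\otimes1-1\otimes a)>v(a)$ for $a\neq0$. Hence $I\subseteq\Fil^{>0}$. Every element of $\Fil^{>0}$ acts as zero on $L$, so $\Fil^{>0}=I$. In particular $I$ is nilpotent, the weight zero part of $\HH$ is $L$, and the two actions of $L$ on $\HH$ agree.

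We first construct the Hopf structure. Consider Sweedler's comultiplication
$$\Delta:E\to E\otimes_DE,\qquad a\otimes b\mapsto(a\otimes1)\otimes(1\otimes b).$$
It clearly does not decrease $\alpha$. Identify $\varphi\otimes\psi$ with the bilinear map $(x,y)\mapsto\varphi(x)\psi(y)$. The basis $d_i^*\otimes d_j^*$ shows that $\beta\otimes\beta$ becomes the operator norm. Since $(\Delta\varphi)(x,y)=\varphi(xy)$, the map $\Delta$ does not decrease $\beta$ either.

Take a common splitting right basis in the first factor and a common splitting left basis in the second. We see that $\gr_\alpha(E\otimes_DE)=R\otimes_LR$, with the tensor product filtration. Thus $\Delta$ induces a filtered ring homomorphism $R\to R\otimes_LR$. It is coassociative, and its counit is $R\to L$. Its composite with $x\otimes y\mapsto\iota(x)y$ is $a\otimes b\mapsto1\otimes ab$. By Lemma~\ref{lem:trace}(1) all these maps pass to the associated graded rings, and $\HH$ is a Hopf algebra with antipode $\iota$.

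Next we consider the pairing $E\times E\to D$. It is left $D$-linear in the first variable and right $D$-linear in the second, and
$$\langle\varphi,a\otimes b\rangle=\varphi(a)b,\qquad\langle c\otimes d,\psi\rangle=c\,\psi(d).$$
So $(d_i^*)$ is dual to $(d_i\otimes1)$, and $(1\otimes d_i)$ is dual to $(d_i^*)$. In other words, each of $\alpha,\beta$ is the dual norm of the other. Let $(e_i)$ be a common splitting left basis, with bidegrees $(a_i,b_i)$. Then its dual $(e_i')$ is a common splitting right basis, with bidegrees $(-b_i,-a_i)$. If $x$ and $y$ have bidegrees at least $(a,a+w)$ and $(a',a'+w')$, then
\begin{equation}\label{eq:estimate}
v\langle x,y\rangle\geq a+a'+\max(w,w').
\end{equation}
When $w=w'$, we pair their classes in $\HH$ by taking the class of $\langle x,y\rangle$ in degree $a+a'+w$. Different weights are declared orthogonal. This pairing is well defined, and the classes $\bar e_i$, $\bar e_i'$ are dual bases for it.

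For $x_1,x_2,y\in E$ and $\Delta y=\sum y'\otimes y''$, we have
\begin{equation}\label{eq:hopf}
\langle x_1x_2,y\rangle=\sum\bigl\langle x_1,\langle x_2,y'\rangle y''\bigr\rangle,
\end{equation}
since for $y=a\otimes b$ both sides equal $x_1(x_2(a))b$. Let $x_1,x_2,y$ represent bihomogeneous classes of weights $w_1,w_2,w_1+w_2$ and of $\alpha$-degrees $c_1,c_2,c$. Expand $\Delta y$ by means of common splitting bases, and let $w',w''$ be the weights of $y',y''$ in a given term. By \eqref{eq:estimate}, this term contributes to \eqref{eq:hopf} an element of value at least
$$c_1+c_2+\alpha(y')+\alpha(y'')+\max(w_2,w')+\max(w_1,w'').$$
This exceeds $c_1+c_2+c+w_1+w_2$ unless $\alpha(y')+\alpha(y'')=c$, $w'\leq w_2$ and $w''\leq w_1$. In that case $w'=w_2$ and $w''=w_1$, because $\Delta$ does not decrease $\beta$. Therefore \eqref{eq:hopf} holds in $\HH$. The same argument applies to the identity
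$$\langle x,y_1y_2\rangle=\sum\bigl\langle x'\langle x'',y_2\rangle,y_1\bigr\rangle.$$
Pairing with $1$ gives the counit. So $\HH$ is isomorphic to its dual Hopf algebra, and in particular it is cocommutative.

It remains to show that $e=\sum\bar e_i\otimes\bar e_i'$ is alternating. The element $\sum e_i'\otimes e_i\in E\otimes_DE$ does not depend on the choice of dual bases, and $y\otimes x\mapsto\iota(x)y$ is well defined on $E\otimes_DE$. Using the dual bases $(1\otimes d_i)$ and $(d_i^*)$, we obtain
$$\sum\iota(e_i)e_i'=\sum(d_i\otimes1)\circ d_i^*=1.$$
The $i$th term on the left has bidegree at least $(a_i-b_i,b_i-a_i)$. Consider the norm split by the $e_i$ with values $(a_i+b_i)/2$. Its graded module is $\HH$, and taking classes in degree zero gives $\sum\iota(\bar e_i)\bar e_i'=1$. Thus $e(g^{-1},g)=1$ for every point $g$ of $\mathbf G$.
\end{proof}

The next lemma is a form of Borel's structure theorem for Hopf algebras (cf.\ \cite{MM}). We use the fact that orders of finite group schemes multiply in exact sequences.

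\begin{lemma}\label{lem:generators}
There are bihomogeneous $x_1,\ldots,x_s\in\HH$, of positive weights $w_1,\ldots,w_s$, such that:
\begin{enumerate}
\item $x_j^p\in(x_1,\ldots,x_{j-1})$ for each $j$.
\item The monomials $x_1^{m_1}\cdots x_s^{m_s}$ with $0\leq m_j<p$ form an $L$-basis of $\HH$. Those which involve one of $x_1,\ldots,x_j$ span the ideal $(x_1,\ldots,x_j)$.
\item If $p$ is odd, then each value occurs an even number of times among the $w_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\HH\neq L$. The elements of least positive weight are primitive. Let $x_1$ be a non-zero bihomogeneous primitive element of largest weight. Then $x_1^p$ is primitive, hence zero. No smaller power vanishes, since $\Delta(x_1^m)$ has the component $m\,x_1\otimes x_1^{m-1}$. So over $\LL$ the element $x_1$ defines an epimorphism $\mathbf G\to\boldsymbol\alpha_p$, and the rank of $\HH/(x_1)$ is that of $\HH$ divided by $p$. Repeat the argument with the Hopf algebra $\HH/(x_1)$. This gives (1) and $[D:F]=p^s$. By descending induction, the stated monomials in $x_{j+1},\ldots,x_s$ span $\HH/(x_1,\ldots,x_j)$, and (2) follows by counting ranks.

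For (3) we work over $\LL$. Let $\mathbf G_1$ be the kernel of $\mathbf G\to\boldsymbol\alpha_p$. Its annihilator $\mathbf G_1^\perp$ is the Cartier dual of $\boldsymbol\alpha_p$. It is again isomorphic to $\boldsymbol\alpha_p$, with weights $0,w_1,\ldots,(p-1)w_1$. A bicharacter of $\boldsymbol\alpha_p$ is a truncated exponential $\exp(cxy)$, and for odd $p$ it is alternating only if $c=0$. Hence $\mathbf G_1^\perp\subseteq\mathbf G_1$, and $\mathbf G_1/\mathbf G_1^\perp$ inherits a perfect alternating pairing compatible with weights. Polynomials of weights multiply in exact sequences of graded Hopf algebras. By induction, $W_D$ is the square of a product of factors $1+q^w+\cdots+q^{(p-1)w}$ with $w>0$. Such a product determines its factors: its least positive exponent identifies one of them, which may be cancelled in the domain $\mathbb Z[\Gamma]$. Comparison with (2) proves (3).
\end{proof}

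We now drop the assumption on $L$.

\begin{theorem}\label{thm:numbers}
There are a unique integer $t\geq1$ and unique elements $0<h_1\leq\cdots\leq h_s$ of $\Gamma$ such that
$$W_D(q)=t^2\prod_{j=1}^s\bigl(1+q^{h_j}+\cdots+q^{(p-1)h_j}\bigr).$$
Further:
\begin{enumerate}
\item The $h_j$ are unchanged by tame extensions of $F$, and $D$ has index $p^{s/2}$ over the maximal tame extension. In particular, $D$ is tame if and only if $s=0$.
\item If $p$ is odd, then $h_{2j-1}=h_{2j}$ for all $j$.
\item $2\delta(D)=(p-1)(h_1+\cdots+h_s)$.
\item If $\Gamma_F=\mathbb Z$ and $e_D=[\Gamma_D:\Gamma_F]$, then the different of $\Lambda$ is $J^d$, where
$$d=e_D-1+\tfrac12e_D(p-1)(h_1+\cdots+h_s).$$
\end{enumerate}
\end{theorem}

\begin{proof}
The factorization, its uniqueness and (2) follow from Lemmas~\ref{lem:tame} and~\ref{lem:generators}. If $\gr(D')$ is commutative, then $W_{D'}$ has constant term $1$. By Lemma~\ref{lem:tame}, $D'$ then remains a division algebra over every tame extension, which gives (1). Parts (3) and (4) follow from Lemma~\ref{lem:trace}.
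\end{proof}

\begin{remark}\label{rem:first}
Suppose $L$ is commutative and $D\neq F$. Then $h_1$ is the minimum $\eta$ of $v(ab-ba)-v(a)-v(b)$. Indeed $I\subseteq\Fil^\eta$, and the weight $\eta$ does occur because
$$\langle a\otimes1-1\otimes a,\;b\otimes1-1\otimes b\rangle=ab-ba.$$
\end{remark}

\section{The Swan conductor}
\label{sec:swan}

In this section $V$ is a complete DVR and $v$ is real-valued. We shall show that $\sw(D)$ and $ph_s$ both measure how far the structure constants of $D$ can be moved without changing $D$. The idea of detecting ramification by small displacements comes from Abbes and Saito \cite{AS}; for Brauer classes, see \cite{BN,KM2}.

Until Theorem~\ref{thm:swan}, assume that $L$ is commutative and $D\neq F$, and put $h=h_s$. Take $x_1,\ldots,x_s$ as in Lemma~\ref{lem:generators}, with representatives $\xi_j\in E$.

We need a presentation of $E$. In the free algebra $F\langle Y_1,\ldots,Y_N,X_1,\ldots,X_s\rangle$, give $Y_i$ the bidegree $(v(d_i),v(d_i))$, give $X_j$ the bidegree of $x_j$, and give $c\in F$ the bidegree $(v(c),v(c))$. For a term of bidegree $(a,b)$ and for $0\leq\theta\leq1$, put
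$$\deg_\theta=a+\theta(b-a).$$
Define a homomorphism $\rho$ onto $E$ by $\rho(Y_i)=d_i\otimes1$ and $\rho(X_j)=\xi_j$. Call the words $Y_iX_1^{m_1}\cdots X_s^{m_s}$ with $0\leq m_j<p$ \textit{standard}. Their images form a common splitting basis of $E$ over $F$.

Let $\gamma_\theta$ be the norm split by these images, with $\gamma_\theta(\rho\mu)=\deg_\theta\mu$ for each standard word $\mu$. It is submultiplicative, because $\gamma_0=\alpha$ and $\gamma_1=\beta$ are. Its graded ring $\gr_\theta E$ is $R$ for $\theta=0$, is $\HH$ for $0<\theta<1$, and is $\End_k(L)$ for $\theta=1$.

Call the words
$$1,\qquad Y_iY_{i'},\qquad X_jY_i,\qquad X_jX_{j'}\ \ (j>j'),\qquad X_j^p$$
\textit{basic}. Each has weight at most $ph$. For a basic word $u$, expanding $\rho(u)$ in the standard basis gives a relation $\Phi_u=u-\sum c_\mu\mu\in\ker\rho$. All its terms have bidegree at least that of $u$. Its \textit{$\theta$-leading form}, in $k\langle Y,X\rangle$, consists of the terms whose $\deg_\theta$ equals $\deg_\theta u$.

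\begin{lemma}\label{lem:presentation}
For $0<\theta\leq1$, the $\theta$-leading forms of the $\Phi_u$ are defining relations for the $k$-algebra $\gr_\theta E$.
\end{lemma}

\begin{proof}
It suffices to show that the standard words span modulo these forms. For $\theta<1$, the forms say that the $Y_i$ multiply as in $L$, that all the letters commute, and that $X_j^p$ is a combination of standard words each involving some $X_{j'}$ with $j'<j$. So the standard words span, as in Lemma~\ref{lem:generators}. For $\theta=1$, the forms differ from these by terms of smaller weight. The weights of words form a discrete set of non-negative numbers, so induction on the weight applies.
\end{proof}

Let $r>0$. An \textit{$r$-perturbation} $D'$ of $D$ is an associative $F$-algebra structure $*$ on the vector space $D$, with the same identity, such that
$$v(a*b-ab)\geq v(a)+v(b)+r\qquad(a,b\in D).$$
Then $D'$ is a division algebra with valuation $v$ and graded ring $L$. Put $E'=D\otimes_FD'^{\mathrm{op}}$. It has the same underlying space as $E$, and $\gr_\alpha E'=R$. Define a homomorphism $\rho'$ into $E'$ by giving the letters the same images as under $\rho$. For any term $u$ we have $\alpha(\rho'u-\rho u)\geq\deg_0u+r$. Hence the images of the standard words under $\rho'$ split $\alpha$, and
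\begin{equation}\label{eq:error}
\alpha(\rho'\Phi_u)\geq\deg_0u+r.
\end{equation}

The following proposition holds in every characteristic.

\begin{proposition}\label{prop:rigid}
If $r>ph$, then every $r$-perturbation of $D$ is isomorphic to $D$.
\end{proposition}

\begin{proof}
Let $\gamma'_\theta\geq\alpha$ be the norm on $E'$ split by the $\rho'\mu$, with values $\deg_\theta\mu$. Write $\rho'(\mu_1)\rho'(\mu_2)=\sum c'\rho'(\mu_3)$ for standard words. Then $\gamma'_\theta$ is submultiplicative if and only if the finitely many inequalities
\begin{equation}\label{eq:inequalities}
v(c')+\deg_\theta\mu_3\geq\deg_\theta\mu_1+\deg_\theta\mu_2
\end{equation}
hold. They are affine in $\theta$, so their solutions in $[0,1]$ form an interval $[0,\theta_1]$.

We claim that there is an isomorphism $\gr_{\theta_1}E\to\gr_{\theta_1}E'$ which matches the standard words. This is clear if $\theta_1=0$. Otherwise \eqref{eq:error} gives
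$$\gamma'_{\theta_1}(\rho'\Phi_u)\geq\deg_0u+r>\deg_{\theta_1}u$$
for every basic word $u$. So the $\theta_1$-leading forms vanish in $\gr_{\theta_1}E'$, and the claim follows from Lemma~\ref{lem:presentation}.

Suppose one of the inequalities \eqref{eq:inequalities} is an equality at $\theta_1$. By the claim, the corresponding structure constant of $E$ has the same value as $c'$. That inequality therefore holds on all of $[0,1]$. The others hold in a neighborhood of $\theta_1$. It follows that $\theta_1=1$, and $\gr_1E'\cong\End_k(L)$.

Since $V$ is complete, the $N$ diagonal matrix units of $\End_k(L)$ lift to orthogonal idempotents in the $V$-order $\{x\mid\gamma'_1(x)\geq0\}$. Thus $E'$ has a non-zero left ideal $M$ with $\dim_FM\leq N$. Then $M$ has dimension one over $D$, and $D'^{\mathrm{op}}\to\End_D(M)\cong D^{\mathrm{op}}$ is an isomorphism.
\end{proof}

Now suppose $F$ has characteristic $p$. Write $F=\kappa((\pi))$, so that $k=\kappa[\pi,\pi^{-1}]$. Let $\mathcal B$ consist of $\pi$ and a $p$-basis of $\kappa$. The $d\log y$ with $y\in\mathcal B$ form a basis of $\Omega^1_k$. Let $\partial_y$ be the derivations dual to this basis.

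Put $F_1=\kappa(T)((\pi))$ and $D_1=D\otimes_FF_1$. The ring $\gr(D_1)=L\otimes_\kappa\kappa(T)$ is a graded field with quotient field $\LL(T)$. So $D_1$ is a division algebra, with the same $\xi_j$ and the same ramification numbers as $D$.

For $0<r\in\Gamma_F$, let $\epsilon=T\pi^{r/v(\pi)}$. For each $y\in\mathcal B$ there is a continuous embedding $\phi_y:F\to F_1$ which sends $y$ to $y(1+\epsilon)$ and fixes the rest of $\mathcal B$, and which has the following property:
\begin{equation}\label{eq:taylor}
\phi_y(a)-a\ \text{ has value at least $v(a)+r$, and class }\ \tilde\epsilon\,\partial_y\tilde a\ \text{ in that degree.}
\end{equation}
For $y=\pi$ it is a substitution. For $y\in\kappa$ it comes from the Taylor homomorphism $\kappa\to\kappa[[\epsilon]]$, which exists because $\kappa$ is formally \'etale over the field generated by a $p$-basis \cite[\S26]{Ma}. Let $D_y$ be the scalar extension of $D$ along $\phi_y$. It is obtained by applying $\phi_y$ to the structure constants for the basis $(d_i)$, so it is an $r$-perturbation of $D_1$.

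\begin{proposition}\label{prop:nonrigid}
If $r<ph$, then $D_y\not\cong D_1$ for some $y\in\mathcal B$.
\end{proposition}

\begin{proof}
We first show that some $\phi_y$ disturbs a relation of weight $ph$. Let $g_j\in L[X_1,\ldots,X_s]$ be obtained from the $0$-leading form of $\Phi_{X_j^p}$ by replacing $Y_i$ with $\tilde d_i$. It vanishes at the leading terms $\tilde\xi_l\in R$. Its monomials have weight at least $pw_j$, and its part of weight $pw_j$ is the relation for $x_j^p$ in $\HH$. Filtering by weight, we see that $\LL[[X]]/(g_1,\ldots,g_s)$ has dimension at most $p^s$. Hence
\begin{equation}\label{eq:ci}
\LL[[X]]/(g_1,\ldots,g_s)\cong\LL\otimes_LR=\LL\otimes_k\LL.
\end{equation}

Let $c$ run through the structure constants of $L$ over $k$ for the basis $(\tilde d_i)$. Given a derivation $\partial:k\to\LL$, let $R_\partial$ be the algebra over $\LL[\zeta]/(\zeta^2)$ with structure constants $c+\zeta\,\partial c$. It reduces to $\LL\otimes_LR$ modulo $\zeta$. Lift the $\tilde\xi_l$ to $R_\partial$, keeping their coordinates. Then $g_j(\tilde\xi)=\zeta b$ for some $b\in\LL\otimes_LR$. Let $\lambda_j(\partial)\in\LL$ be the residue of $b$. It is a linear combination of the finitely many $\partial c$, with coefficients independent of $\partial$.

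Fix $j$ with $w_j=h$, and let $\mathfrak m$ be the maximal ideal of $\LL[[X]]$. By Krull's height theorem, the $g_l$ are minimal generators of the ideal in \eqref{eq:ci}. Therefore
$$\widehat R=\LL[[X]]/\bigl(\mathfrak mg_j+(g_l\mid l\neq j)\bigr)$$
is an extension of $\LL\otimes_k\LL$ by the one-dimensional ideal $\LL g_j$, whose square is zero. As $\LL$ is formally smooth over $\mathbb F_p$, the map $a\mapsto1\otimes a$ lifts to a ring homomorphism $\chi:\LL\to\widehat R$. On $k$ it has the form $\chi(a)=a+\partial(a)g_j$ for a derivation $\partial$.

Sending $\zeta$ to $g_j$ and the $i$th basis vector to $\chi(\tilde d_i)$ defines an $\LL$-algebra homomorphism $R_\partial\to\widehat R$. It sends $\tilde\xi_l$ into $X_l+\LL g_j$. Since $ph>w_l$ for every $l$, the polynomial $g_j$ lies in $\mathfrak m^2$. So $g_j(\tilde\xi)$ is sent to $g_j$, and $\lambda_j(\partial)=1$. On the finitely many $c$, the derivation $\partial$ is a linear combination of the $\partial_y$. We may thus fix $y$ with $\lambda_j(\partial_y)\neq0$.

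Suppose now that $D_y\cong D_1$. Any such isomorphism preserves $v$. It makes $E'=D_1\otimes D_y^{\mathrm{op}}$ act on $D_1$, with an operator norm $\beta'\geq\alpha$. The ring $\gr_\alpha E'$ acts on $\gr(D_1)$ by scalars, hence through its quotient by the nilpotent ideal generated by $I$. In particular $\beta'(\xi_l)>\deg_0X_l$ for all $l$.

Let $\theta_0=r/(ph)<1$. Let $\theta$ be the largest number in $(0,\theta_0]$ such that $\beta'(\xi_l)\geq\deg_\theta X_l$ for all $l$. Let $z_l$ be the operator of degree $\deg_\theta X_l$ induced by $\xi_l$ on $\gr(D_1)$. When the $\theta$-leading form of $\Phi_u$ is evaluated at the $\tilde d_i$ and the $z_l$, it gives the operator of degree $\deg_\theta u$ induced by $\rho'\Phi_u$. By \eqref{eq:error}, this is zero unless $\theta=\theta_0$ and $u$ has weight $ph$. The words $X_lY_i$ therefore show that each $z_l$ is multiplication by an element of $\gr(D_1)$.

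If $\theta<\theta_0$, the words $X_l^p$ give successively $z_1=0,\ldots,z_s=0$, contrary to the maximality of $\theta$. So $\theta=\theta_0$. By \eqref{eq:taylor}, the first-order difference between the products of $E'$ and $D_1\otimes D_1^{\mathrm{op}}$ is that of $R_{\partial_y}$, with $\tilde\epsilon$ in place of $\zeta$. Hence, when $w_l=h$, the operator induced by $\rho'\Phi_{X_l^p}$ is $\tilde\epsilon\,\lambda_l(\partial_y)$. Take the first $l$ with $w_l=h$ and $\lambda_l(\partial_y)\neq0$. As before $z_1=\cdots=z_{l-1}=0$, and so
$$z_l^p=\tilde\epsilon\,\lambda_l(\partial_y)\in T\LL^\times.$$
This is impossible in $\LL(T)$.
\end{proof}

We recall Kato's description of the conductor in characteristic $p$. We scale the conductor by $v(\pi)$, so that it is unchanged by tame extensions \cite[Lemma 2.3]{O}. Let $[a,b)_j$ be the class of the cyclic algebra given by the Witt vector $[a]=(a,0,\ldots,0)$ of length $j$ and by $b\in F^\times$. For such a symbol put $A=a^{p^{j-1}}$. The following holds for $0\leq m\in\Gamma_F$, by \cite[\S3, especially Theorem 3.2]{Ka} (see also \cite{KM1}).

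\begin{quote}
A $p$-primary class has conductor at most $m$ if and only if it is a sum of symbols $[a,b)_j$ with $v(A)\geq-m$. When $m>0$, such a sum has conductor exactly $m$ if and only if the form
$$\omega=\sum_{v(A)=-m}\tilde A\;d\log\tilde a\wedge d\log\tilde b\in\Omega^2_k$$
is non-zero.
\end{quote}
Up to sign, $\omega$ is the refined Swan conductor.

\begin{lemma}\label{lem:kato}
Let $m=\sw(D)$. If $r>m$, then $D_y\cong D_1$ for every $y\in\mathcal B$. If $m/2<r<m$, then $D_y\not\cong D_1$ for some $y\in\mathcal B$.
\end{lemma}

\begin{proof}
Suppose $v(A)\geq-m$, and let $z,z'\in F_1$ have value at least $r>m/2$. Every component of the Witt vector $[1+z]-[1]$ is congruent to $z$ modulo $z^2$, as one sees from ghost components over $\mathbb Z[z]/(z^2)$. So all components of $[a(1+z)]-[a]$ have positive value except possibly the last, which is $Az$ plus an element of positive value. Components of positive value do not affect a symbol over a complete field. Therefore
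$$[a(1+z),b)_j=[a,b)_j+[Az,b)_1.$$
Put $b=a(1+z)$ and use the relation $[c,c)_j=0$. We obtain
$$[a,1+z)_j+[Az,a)_1+[Az,1+z)_1=0.$$
With $j=1$ and $Az'$ in place of $a$, this gives $[Az',1+z)_1=0$, since $v(Azz')>0$. Combining these identities,
$$[a(1+z),b(1+z'))_j-[a,b)_j=[Az,b)_1-[Az',a)_1.$$

Write the class of $D$ as a sum of symbols with $v(A)\geq-m$, and take $z=\phi_y(a)/a-1$ and $z'=\phi_y(b)/b-1$ in each. Then $[D_y]-[D_1]$ is a sum of symbols of degree $p$ whose first entries have value at least $r-m$. It vanishes if $r>m$. If $m/2<r<m$, then by \eqref{eq:taylor} its form is
$$d\Bigl(\tilde\epsilon\sum_{v(A)=-m}\tilde A\Bigl(\frac{\partial_y\tilde a}{\tilde a}\,d\log\tilde b-\frac{\partial_y\tilde b}{\tilde b}\,d\log\tilde a\Bigr)\Bigr)=d(\tilde\epsilon\,\omega_y),$$
where $\omega_y$ is the contraction of $\omega$ with $\partial_y$. As $\omega\neq0$, some $\omega_y$ is non-zero. For this $y$, the component of $d(\tilde\epsilon\,\omega_y)$ involving $dT$ is non-zero, so $[D_y]\neq[D_1]$.
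\end{proof}

\begin{theorem}\label{thm:swan}
Let $V$ be a complete DVR of characteristic $p$, with $\Gamma_F=\mathbb Z$. Let $D$ be any central division algebra over $F$ which is not tame, and let $h_s$ be its largest ramification number. Then
$$\sw(D)=p\,h_s.$$
\end{theorem}

\begin{proof}
Both sides are unchanged by tame extensions, so we may assume that $L$ is commutative. By a further tame extension, we can arrange that any given open interval contains an element $r$ of the value group. Let $m=\sw(D)$.

If $m<ph_s$, choose $r$ with $m<r<ph_s$. Then Lemma~\ref{lem:kato} contradicts Proposition~\ref{prop:nonrigid}. If $m>ph_s$, choose $r$ with $\max(m/2,ph_s)<r<m$. Then Lemma~\ref{lem:kato} contradicts Proposition~\ref{prop:rigid}, applied to $D_1$.
\end{proof}

Together with Theorem~\ref{thm:numbers}, this gives an integrality statement of Hasse--Arf type and a comparison between the conductor and the different.

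\begin{corollary}\label{cor:conductor}
In the situation of Theorem~\ref{thm:swan}, let $p^n$ be the index of $D$ over the maximal tame extension. Then $ph_s$ is an integer, and
$$\delta(D)\leq n\,\frac{p-1}{p}\,\sw(D).$$
If $p$ is odd, then also $\delta(D)\geq\frac{p-1}{p}\sw(D)$, with equality if and only if $n=1$.
\end{corollary}

\begin{remark}
In mixed characteristic, the embeddings $\phi_y$ and the description of the conductor by Witt vectors are not available in general. We expect Theorem~\ref{thm:swan} to hold there too, but our proof does not cover that case.
\end{remark}

\section{Brauer classes without hereditary crossed-product orders}
\label{sec:crossed}

In this section $V$ is a complete DVR with uniformizer $\pi$, and $v(\pi)=1$. For a subgroup $P$ of $G$, we follow \cite{K} in writing $S(P)=\sum_{\sigma\in P}Sx_\sigma$ and $K(P)=\sum_{\sigma\in P}Kx_\sigma$.

\begin{lemma}\label{lem:local}
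Suppose $A_f$ is hereditary, and let $P$ be the wild inertia group of $K/F$. Then $K(P)$ is a division algebra, and $S(P)$ is its valuation ring.
\end{lemma}

\begin{proof}
Put $B=S(P)$, and let $\mathfrak a=\sum a_iB$ be a right ideal of $B$. Since $\mathfrak aA_f$ is projective, there are $A_f$-linear maps $\varphi_i:\mathfrak aA_f\to A_f$ with $a=\sum a_i\varphi_i(a)$. The projection $A_f\to B$ is a map of $B$-bimodules. Composing the $\varphi_i$ with it gives a dual basis for $\mathfrak a$, so $\mathfrak a$ is projective.

By \cite[Proposition 2.4]{K}, the quotient of $B$ by its graded radical is a twisted group algebra over $\overline S$ of a subgroup of the $p$-group $P$. This is a local ring, and the graded radical lies in the Jacobson radical. So $B$ is local, and its right ideals are free. By counting dimensions, $K(P)$ has no proper non-zero right ideal. The valuation ring of $K(P)$ is a right $B$-lattice, hence equals $aB$ for some $a$. Then $a^{-1}\in B$. As $a$ is integral over $V$, we get $a\in V[a^{-1}]\subseteq B$.
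\end{proof}

Put $n=p^2$. The Witt vector $(\pi^{-p-1},0)$ defines a totally ramified cyclic extension of $\mathbb F_p((\pi))$ of degree $n$. Its upper ramification numbers are $p+1$ and $p(p+1)$, so its lower ones are
$$m_1=p+1,\qquad m_2=p^3+1.$$
If $F$ has characteristic $p$, let $K_0$ be the compositum of this extension with $F$. If $F$ has characteristic zero, map an Eisenstein polynomial for the extension into $(V/pV)[X]$, lift it to $V[X]$, and let $K_0$ be generated by a root. Once $v(p)$ exceeds a bound $e_0(p)$ depending only on $p$, Hensel's lemma lifts all $n$ roots to $K_0$ and preserves their mutual distances. Then $K_0/F$ is cyclic, with the same ramification numbers.

Assume that one of these two cases holds. Let $\sigma_0$ generate the Galois group of $K_0/F$. There is a uniformizer $\Pi$ of $K_0$ with $\tilde\Pi^n\in\mathbb F_p^\times\tilde\pi$. Assume also that $\overline V$ is imperfect, and choose $z\in V$ whose residue is not a $p$th power. Define
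$$D=(K_0/F,\sigma_0,1+\pi z)=\bigoplus_{j=0}^{n-1}K_0X^j,\qquad Z=X-1.$$

\begin{lemma}\label{lem:example}
Let $F'/F$ be a finite tame extension, and put $D'=D\otimes_FF'$ and $k'=\gr(F')$. Then:
\begin{enumerate}
\item $D'$ is a division algebra. The ring $\gr(D')$ is commutative, it has the $k'$-basis $\tilde\Pi^i\tilde Z^j$ with $0\leq i,j<n$, and $\tilde\Pi^n,\tilde Z^n\in k'$.
\item Commutators induce a Poisson bracket of degree $1/p$ on $\gr(D')$, and $\{\tilde Z,\tilde\Pi\}=c\,\tilde\Pi^{p+2}$ with $c\in\overline V^\times$.
\item $\delta(D')=n-1$. The functional $\tau:\gr(D')\to k'$ of degree $n-1$ induced by $\Trd$ is a non-zero multiple of the coefficient of $\tilde\Pi\tilde Z^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $D$ the norm split by the $\Pi^iZ^j$, with values $(i+j)/n$. The equation $(1+Z)^n=1+\pi z$ is an Eisenstein equation for $Z$. For $a\in K_0$ we have
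$$Za=\sigma_0(a)Z+(\sigma_0(a)-a),\qquad v(\sigma_0(a)-a)\geq v(a)+m_1/n,$$
with equality for $a=\Pi$. Since $m_1>1$, the norm is submultiplicative and its graded ring is commutative, with $\tilde Z^n=\tilde\pi\tilde z$. By the choice of $z$, this ring is a graded field, purely inseparable over $k$. It remains a graded field after the separable extension $k'/k$. This proves (1). The same formula proves (2), as $(m_1-1)/n=1/p$.

By Hilbert's formula for fields \cite[Chapter IV]{Se}, the minimum of $v(\operatorname{Tr}a)-v(a)$ on $K_0$ is
$$\frac{(p^2-p)m_1+(p-1)m_2}{n}=\frac{n^2-1}{n}.$$
Traces have integral values, so among the $\Pi^i$ with $0\leq i<n$ this minimum is attained only at $i=1$. Finally, $\Trd(\Pi^iZ^j)=(-1)^j\operatorname{Tr}(\Pi^i)$ for $j<n$, which gives (3).
\end{proof}

The proof of the next proposition compares the two structures in Lemma~\ref{lem:example}. A crossed-product decomposition of the maximal order would have to respect both the bracket and the trace, and we show that this is impossible.

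\begin{proposition}\label{prop:noncrossed}
The Brauer class of $D$ contains no hereditary weak crossed-product order.
\end{proposition}

\begin{proof}
Suppose it contains the hereditary order $A_f$. Let $P$ be the wild inertia group, and let $F'$ be its fixed field, which is tame over $F$. The division algebras $K(P)$ and $D'$ are Brauer equivalent, so we may identify them. Thus $P$ has order $p^2$ and is abelian. By Lemma~\ref{lem:local}, the valuation ring of $D'$ is the $P$-graded ring $S(P)$.

The reduced trace vanishes on $Kx_\sigma$ for $\sigma\neq1$, so the inverse different of $S(P)$ is $P$-graded. Since $\delta(D')\in\Gamma_{F'}$, Lemma~\ref{lem:trace}(3) shows that the inverse different is a central multiple of the radical. Hence the radical and all its powers are $P$-graded. It follows that
$$\gr(D')=\bigoplus_{\sigma\in P}\gr(K)\,\tilde x_\sigma.$$

Pass to quotient fields and omit the tildes. We obtain a field extension $\LL=\ell(\Pi,Z)$ of degree $n^2$, with $\LL^n\subseteq\ell$, and a grading $\LL=\bigoplus_{\sigma\in P}Mx_\sigma$, where $[M:\ell]=n$. The bracket respects the grading and vanishes on $M\times M$. The functional $\tau$ vanishes on $Mx_\sigma$ for $\sigma\neq1$.

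The space $\Omega^2_{\LL/\ell}$ has dimension one over $\LL$. Define a generator $\omega$ by $da\wedge db=\{a,b\}\,\omega$. Then
$$\omega=c^{-1}\Pi^{-p-2}\,dZ\wedge d\Pi=d\bigl(c^{-1}Z\,\Pi^{-p-2}\,d\Pi\bigr),$$
so $\omega$ is exact. Put $\LL_1=\ell(\Pi^p,Z^p)$. It has degree $n$ over $\ell$, and it consists of all the elements whose $p$th power lies in $\ell$.

Case 1: $P$ is not cyclic. Then $M\supseteq\LL^p$, so $M=\LL_1$. Let $x,y$ be non-zero homogeneous elements whose degrees generate $P$. They form a $p$-basis of $\LL/\ell$, and $\omega=b\,d\log x\wedge d\log y$ with $b\in M^\times$. The coefficient of $d\log x\wedge d\log y$ in an exact form is $x\,\partial a/\partial x+y\,\partial a'/\partial y$ for some $a,a'$. Such an element has zero component in $M$, a contradiction.

Case 2: $P$ is cyclic. Let $x=x_\sigma$ for a generator $\sigma$. Since $x^p\notin M$, we have $M\neq\LL_1$. So $M=\ell(y)$ for some $y$, and $\LL=\ell(x,y)$. Further,
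\begin{equation}\label{eq:eigen}
\{y,x\}=bx\qquad\text{with }b\in M^\times.
\end{equation}

For any pair of generators $x',y'$ of $\LL/\ell$, let $\Res(a\,dx'\wedge dy')$ be the coefficient of $(x'y')^{n-1}$ in $a$. Up to a factor in $\ell^\times$, this functional on $\Omega^2_{\LL/\ell}$ is independent of the pair. To see this, extend scalars to an algebraic closure $\bar\ell$. Then $\LL$ becomes $\bar\ell[[s,t]]/(s^n,t^n)$, where $s,t$ are translates of $x',y'$, and $\Res$ becomes the residue symbol with denominators $s^n,t^n$. If the parameters are changed by a matrix $U$, the denominators are changed by the matrix of $n$th powers of its entries. By the transformation law \cite[III, \S9]{Ha}, the symbol changes by the factor $(\det U)^n$, which is a non-zero constant modulo $(s^n,t^n)$.

There is a unique $\psi\in\LL^\times$ with $\tau(a)=\Res(a\psi\omega)$ for all $a$, and its class modulo $\ell^\times$ is independent of the pair. For the pair $\Pi,Z$, Lemma~\ref{lem:example} gives $\psi\in\ell^\times\Pi^p$. For the pair $x,y$, equation \eqref{eq:eigen} shows that $a\mapsto\Res(a\omega)$ vanishes on $Mx^i$ for $0<i<n$. The same is true of $\tau$, and so $\psi\in M$.

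Thus $\Pi^p\in\ell(y)$. The only subfield of degree $p$ in $\ell(y)$ is $\ell(y^p)$, so $y^p\in\ell(\Pi^p)$. Write $y=\sum_{j<p}y_jZ^j$ with $y_j\in\ell(\Pi,Z^p)$. Then $y_j^p\in\ell(\Pi^p)$, and the $Z^{pj}$ are linearly independent over $\ell(\Pi^p)$. Hence $y=y_0\in\ell(\Pi,Z^p)$. It follows that $\{y,\cdot\}=a\,\partial/\partial Z$ with $a\in\ell(\Pi,Z^p)$. This operator is nilpotent. But it is $M$-linear, and by \eqref{eq:eigen} it has a non-zero eigenvalue, a contradiction.
\end{proof}

\begin{theorem}\label{thm:crossed}
Let $V$ be a complete DVR. Suppose that $V$ has characteristic $p$, or that $v(p)>e_0(p)$. Then the following are equivalent:
\begin{enumerate}
\item Every maximal order in a central simple $F$-algebra is Morita equivalent over $V$ to a weak crossed-product order.
\item Every Brauer class of index $p^2$ over $F$ contains a hereditary weak crossed-product order.
\item $\overline V$ is perfect.
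\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$ is clear, and $(2)\Rightarrow(3)$ is Proposition~\ref{prop:noncrossed}.

$(3)\Rightarrow(1)$. This is Haile's construction \cite{H}, which we recall. By Witt's theorem \cite[Chapter XII]{Se}, any Brauer class is the sum of an unramified class and a cyclic class $(\chi,\pi)$ with $\chi$ unramified. So it is represented, over an unramified Galois extension, by the product $f$ of a unit-valued cocycle and a cocycle with values in $\{1,\pi\}$. By \cite[Theorems 3.1 and 3.2]{K}, $A_f$ is hereditary, and its quotient by the radical is a crossed product of $\overline S$ by a group acting faithfully. This quotient is simple, so $A_f$ is maximal. Maximal orders in Brauer equivalent algebras are Morita equivalent \cite{R}.
\end{proof}

\begin{remark}
For odd $p$, Remark~\ref{rem:first} and Theorem~\ref{thm:numbers} show that the algebra $D$ of this section has ramification numbers
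$$h_1=h_2=\frac1p,\qquad h_3=h_4=p+1-\frac1p.$$
In characteristic $p$, its Swan conductor is therefore $p^2+p-1$. We have not decided whether the hypothesis on $v(p)$ in Theorem~\ref{thm:crossed} can be removed.
\end{remark}

\begin{thebibliography}{00}

\bibitem{AS} A. Abbes, T. Saito, Ramification of local fields with imperfect residue fields, Amer. J. Math. 124 (2002) 879--920.

\bibitem{BN} M. Bright, R. Newton, Evaluating the wild Brauer group, Invent. Math. 234 (2023) 819--891.

\bibitem{G} Y. Ginosar, Maximal crossed product orders over discrete valuation rings, Comm. Algebra 36 (2008) 53--62.

\bibitem{H} D. E. Haile, Crossed-product orders over discrete valuation rings, J. Algebra 105 (1987) 116--148.

\bibitem{Hd} M. Harada, Some criteria for hereditarity of crossed products, Osaka J. Math. 1 (1964) 69--80.

\bibitem{Ha} R. Hartshorne, Residues and Duality, Lecture Notes in Math. 20, Springer, Berlin, 1966.

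\bibitem{Ka} K. Kato, Swan conductors for characters of degree one in the imperfect residue field case, Contemp. Math. 83 (1989) 101--131.

\bibitem{K} J. S. Kauta, Weak crossed-product orders over valuation rings, J. Algebra 402 (2014) 319--350.

\bibitem{KM1} A. Krishna, S. Majumder, Kato's ramification filtration via de Rham--Witt complex and applications, arXiv:2601.12177.

\bibitem{KM2} A. Krishna, S. Majumder, The evaluation and Kato filtrations on the Brauer group in finite characteristic, arXiv:2601.15461.

\bibitem{Ma} H. Matsumura, Commutative Ring Theory, Cambridge University Press, Cambridge, 1986.

\bibitem{MM} J. W. Milnor, J. C. Moore, On the structure of Hopf algebras, Ann. of Math. 81 (1965) 211--264.

\bibitem{O} R. Ooe, The characteristic form for Galois cohomology of henselian discrete valuation fields, arXiv:2612.43160.

\bibitem{R} I. Reiner, Maximal Orders, Academic Press, London, 1975.

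\bibitem{RTW} J.-F. Renard, J.-P. Tignol, A. R. Wadsworth, Graded Hermitian forms and Springer's theorem, Indag. Math. 18 (2007) 97--134.

\bibitem{Sa} D. J. Saltman, Division algebras over discrete valued fields, Comm. Algebra 8 (1980) 1749--1774.

\bibitem{Se} J.-P. Serre, Local Fields, Springer, New York, 1979.

\bibitem{T} J.-P. Tignol, Classification of wild cyclic field extensions and division algebras of prime degree over a Henselian field, Contemp. Math. 131, Part 2 (1992) 491--508.

\bibitem{TW1} J.-P. Tignol, A. R. Wadsworth, Totally ramified valuations on finite-dimensional division algebras, Trans. Amer. Math. Soc. 302 (1987) 223--250.

\bibitem{TW2} J.-P. Tignol, A. R. Wadsworth, Value functions and associated graded rings for semisimple algebras, Trans. Amer. Math. Soc. 362 (2010) 687--726.

\bibitem{TW3} J.-P. Tignol, A. R. Wadsworth, Value Functions on Simple Algebras, and Associated Graded Rings, Springer, Cham, 2015.

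\bibitem{W} S. Williamson, Equivalence classes of maximal orders, Nagoya Math. J. 31 (1968) 131--171.

\bibitem{CW} C. J. Wilson, Hereditary crossed product orders over discrete valuation rings, J. Algebra 371 (2012) 329--349.

\bibitem{Y} T. Yamazaki, Reduced norm map of division algebras over complete discrete valuation fields of certain type, Compositio Math. 112 (1998) 127--145.

\end{thebibliography}

\end{document}
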